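\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cOE}{\mathcal{O}_{\mathscr{E}}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tB}{\widetilde{\mathbf{B}}}
\newcommand{\tD}{\widetilde{\mathbf{D}}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\tH}{\widetilde{H}^1_c(K^p)}
\newcommand{\D}{\mathbf{D}}
\newcommand{\z}{\mathbf{z}}
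\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Kato}{\mathrm{Kato}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cycl}{cycl}
\newcommand{\mat}[2]{\left(\begin{smallmatrix}#1&#2\\0&1\end{smallmatrix}\right)}

\begin{document}

\title[Modular symbols and Kato's Euler system]{A short comparison of modular symbols with Kato's Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorem that Kato's zeta element and the modular symbol $\{0-\infty\}$ define the same class in local Iwasawa cohomology, for a newform whose Galois representation is absolutely irreducible at $p$. The two classes are compared on the translates of one vector, the $p$-depletion of the newform. The reciprocity law needed for this is proved by a direct computation with cocycles. The argument is the same for all local types at $p$. It needs neither overconvergence nor the theorem on universal norms.
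\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Fix a prime $p$ and a normalized cuspidal newform $f=\sum a_mq^m$ of weight $k\geq2$ on $\Gamma_0(p^\nu)\cap\Gamma_1(N)$, where $p\nmid N$. Write $V_f$ for its cohomological $p$-adic Galois representation. Kato's Euler system \cite{K2} provides a class $\z_{\Kato}(f)$ in $\HH^1_{\Iw}(\mQ_p,V_f^*)$ whose dual exponentials are critical $L$-values of $f$.

Modular symbols provide a second class. Let $\Pi(V_f)$ be the Banach representation of $\GL_2(\mQ_p)$ attached to $V_f|_{G_{\mQ_p}}$, which we suppose absolutely irreducible. Emerton's local-global compatibility \cite{E3} gives isomorphisms
$$\Phi_f^\pm:\ \Pi(V_f)\xrightarrow{\ \cong\ }\tH^{\pm,f}$$
onto the $f$-eigenspaces in completed cohomology; their scaling is specified in Definition \ref{norm}. The path $\{0-\infty\}$ is a functional on $\tH$ \cite{E1}, and it pulls back to functionals $\cM_f^\pm$ on $\Pi(V_f)$ which are fixed by $\mat p0$. Using the isomorphisms of Fontaine and Colmez
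$$\HH^1_{\Iw}(\mQ_p,V_f^*)\xrightarrow{\ \Exp^*\ }\D(V_f^*)^{\psi=1}\xleftarrow{\ \ \fC\ \ }\big(\Pi(V_f)^*\big)^{\mat p0=1},$$
Zhou sets $\z_M^\pm(f)=(\Exp^*)^{-1}\fC(\cM_f^\pm)$ and $\z_M(f)=\z_M^+(f)-\z_M^-(f)$. Our purpose is to give a simpler proof of his main result.

\begin{theorem}[Zhou, \cite{Z}, Theorem 0.1]\label{main}
Suppose that $V_f|_{G_{\mQ_p}}$ is absolutely irreducible. Then the classes $\z_M(f)$ and $\z_{\Kato}(f)$ in $\HH^1_{\Iw}(\mQ_p,V_f^*)$ are equal.
\end{theorem}

The proof in \cite{Z} computes the dual exponentials of $\z_M(f)$ in two cases. The supercuspidal case uses the Kirillov model of the locally algebraic vectors and the reciprocity law of Colmez and Dospinescu (\cite[Proposition VI.3.4]{C2}, \cite{D}). The crystalline case uses the description of $\Pi(V_f)$ by Berger and Breuil \cite{BB}. Both cases then need a second reciprocity law, that of Cherbonnier and Colmez \cite{CC}, which depends on overconvergence. Berger's theorem on universal norms \cite{B2} finishes the proof. Colmez and Wang \cite{CW} have since obtained the comparison under wider hypotheses and in families, again by means of Kirillov models. Emerton, Pollack and Weston \cite{EPW} use Colmez's law to pair translates of the new vector with Iwasawa classes.

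We use neither of these reciprocity laws, nor the results of \cite{BB} and \cite{B2}. For any Iwasawa class $\z$, put $\mu_\z=\fC^{-1}\Exp^*(\z)\in\Pi(V_f)^*$. We evaluate $\mu_\z$ on the translates by $u(b)=\mat1b$ of the vector $v_f\in\Pi(V_f)$ that corresponds to
$$f^{(p)}=\sum_{p\nmid m}a_mq^m.$$
Let $L$ be the coefficient field, $L_n=L\otimes_{\mQ_p}\mQ_p(\zeta_{p^n})$, and $\z_n$ the image of $\z$ in $H^1(\mQ_p(\zeta_{p^n}),V_f^*)$. The conjugate form $\overline f$ spans $\Fil^0\D_{\dR}(V_f^*)$, so $\exp^*(\z_n)=c_n(\z)\overline f$ for some $c_n(\z)\in L_n$.

\begin{theorem}\label{local}
Suppose that $V_f|_{G_{\mQ_p}}$ is absolutely irreducible. For all $\z\in\HH^1_{\Iw}(\mQ_p,V_f^*)$, $n\geq2$ and $a\in\mZ$,
$$\mu_\z\big(u(a/p^n)v_f\big)=\Tr_{L_n/L}\big(\zeta_{p^n}^a\,c_n(\z)\big).$$
\end{theorem}

This formula also follows from the two reciprocity laws above (compare \cite{EPW}); our contribution is a direct proof. The vector $v_f$ is killed by $\sum_{a=0}^{p-1}u(a/p)$, and in Colmez's model of $\Pi(V_f)$ this operator is multiplication by Fontaine's generator $\omega$ of $\ker\theta$. So $v_f$ has a simple pole along $\omega$, and pairing it with a cocycle for $\z_n$ gives a cocycle with values in $L\otimes\mC_p$. We compute that cocycle once from the definition of $\exp^*$ and once from the definition of $\Exp^*$, and take residues.

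The one fact about $\z_{\Kato}(f)$ that we need is its interpolation property at $s=1$. For a function $\phi$ on $(\mZ/p^n)^\times$, let $L_{(p)}(f,\phi,s)$ be the analytic continuation of $\sum_{p\nmid m}\phi(m)a_mm^{-s}$. Let $F\subset\mC$ be the number field of coefficients and $\Omega_f^\pm$ the periods of $f$.

\begin{theorem}[Kato, \cite{K2}, Theorem 12.5]\label{Kato}
For $n\geq1$, the element $c_n=c_n(\z_{\Kato}(f))$ lies in $F\otimes\mQ(\zeta_{p^n})$. Map this ring to $\mC$ by $\zeta_{p^n}\mapsto e^{2\pi i/p^n}$. Then for every character $\phi$ of $(\mZ/p^n)^\times$ with $\phi(-1)=\pm1$,
\begin{equation}\label{kato}
\sum_{a\in(\mZ/p^n)^\times}\phi(a)\,\sigma_a(c_n)=\frac{L_{(p)}(f,\phi,1)}{2\pi i\,\Omega_f^\pm}.
\end{equation}
\end{theorem}

Kato's class is scaled here as in \cite[Theorem 0.3]{Z}, of which \eqref{kato} is the case $j=0$. Theorems \ref{local} and \ref{Kato} show that the functionals attached to $\z_{\Kato}(f)$ and $\z_M(f)$ agree on the mirabolic orbit of $v_f$. This orbit spans a dense subspace, and Theorem \ref{main} follows. The density is due to Colmez \cite{C1}; we include its short proof.

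\vskip1em

\noindent\textbf{Organization of the paper.} Section 1 recalls the local objects that enter Theorem \ref{main}. Section 2 evaluates the modular symbol on translates of $f^{(p)}$. Section 3 defines $v_f$ and proves the density statement. Theorem \ref{local} is proved in Section 4, and Theorem \ref{main} in Section 5.

\section{Notations and conventions}

\noindent The field $L$ is the completion of $F$ at a place above $p$. We write $V=V_f|_{G_{\mQ_p}}$ and $\Pi=\Pi(V_f)$, and we assume throughout that $V$ is absolutely irreducible. It is de Rham with Hodge--Tate weights $0$ and $1-k$. All pairings induced by $V\times V^*\to L$ are denoted $\langle\ ,\ \rangle$.

Fix a compatible system $\eps=(\zeta_{p^n})_n$, and let $\e$ be the corresponding basis of $\mZ_p(1)$. Let $G_n$ and $H$ be the absolute Galois groups of $\mQ_p(\zeta_{p^n})$ and $\mQ_p(\zeta_{p^\infty})$. Put $\Gamma=G_{\mQ_p}/H$ and $\Gamma_n=G_n/H$. We write $\cycl$ for the cyclotomic character, $\ell=\log\circ\cycl$, and $\sigma_a\in\Gamma$ for the element with $\cycl(\sigma_a)=a$. Finally, $P=\mat{\mQ_p^\times}{\mQ_p}$ and $P(\mZ_p)=\mat{\mZ_p^\times}{\mZ_p}$.

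\subsection*{Rings}
Let $\tE$ be the tilt of $\mC_p$, with valuation ring $\tE^+$ and maximal ideal $\fm$. The field $\tE^H$ is perfect, and its algebraic closure is dense in $\tE$ and has Galois group $H$. Put
$$\tA=\cO_L\otimes_{\mZ_p}W(\tE),\qquad\tA^+=\cO_L\otimes_{\mZ_p}W(\tE^+),\qquad\tA^{++}=\cO_L\otimes_{\mZ_p}W(\fm).$$
Here $W(\fm)$ is the kernel of $W(\tE^+)\to W(\overline{\mathbb F}_p)$; it consists of the sums $\sum p^s[x_s]$ with all $x_s\in\fm$. Inverting $p$ gives $\tB\supset\tB^+\supset\tB^{++}$. Let
$$T=[\eps]-1,\qquad\omega=\frac T{\varphi^{-1}(T)}=\sum_{a=0}^{p-1}[\eps^{a/p}].$$
Modulo $\tB^{++}$ we have $\varphi^{-1}(T)\equiv0$ and $\omega\equiv p$. Fontaine's map $\theta:\tB^+\to C:=L\otimes_{\mQ_p}\mC_p$ is surjective with kernel $\omega\tB^+$. For $b\in\mQ_p$ put $\eps(b)=\theta([\eps^b])$, so that $\eps(a/p^n)=\zeta_{p^n}^a$.

Let $\cOE\subset\tA^H$ be the $p$-adic completion of $\cO_L[[T]][1/T]$. The normalized trace $R:\tA^H\to\cOE$ is an $\cOE$-linear, $\Gamma$-equivariant projection with $R\varphi^{-1}=\psi R$. It maps $(\tA^+)^H$ to $\cO_L[[T]]$ and kills $[\eps^b]$ for $b\notin\mZ_p$ (see \cite{C1}). The residue
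$$\Res:\tB(1)^H\to L,\qquad\Res(x\e)=\operatorname{res}_{T=0}\Big(R(x)\frac{dT}{1+T}\Big)$$
is invariant under $\varphi$ and $\Gamma$. It maps $\tA(1)^H$ to $\cO_L$, vanishes on $\tB^+(1)^H$, and satisfies
\begin{equation}\label{res}
\Res\big([\eps^b]T^{-1}\e\big)=\mathbf 1_{\mZ_p}(b).
\end{equation}

\subsection*{The maps $\Exp^*$ and $\exp^*$}
Let $\z\in\HH^1_{\Iw}(\mQ_p,V^*)$ and $y=\Exp^*(\z)\in\D(V^*)^{\psi=1}\subset(\tB\otimes_LV^*)^H$. Let $n\geq2$, and let $\gamma\in G_n$ lift a topological generator of $\Gamma_n$. Fontaine's isomorphism is constructed (\cite[\S\S I.4--II.1]{CC}; see also \cite[\S I.4]{B1}) by representing $\z_n$ by a cocycle $c:G_n\to V^*$ of the form
\begin{equation}\label{Exp}
c(g)=\frac{\ell(\gamma)}{p^n}\cdot\frac{g-1}{\gamma-1}\,y-(g-1)\xi,\qquad\xi\in\tB\otimes_LV^*.
\end{equation}
The operator $\frac{g-1}{\gamma-1}\in\mZ_p[[\Gamma_n]]$ is $0$ for $g\in H$ and $1$ for $g=\gamma$. The dual exponential is defined \cite[Chapter II, \S1.2]{K1} as the unique element $\exp^*(\z_n)$ of $(\mathbf B_{\dR}^+\otimes_{\mQ_p}V^*)^{G_n}$ for which one can write
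\begin{equation}\label{exp}
c(g)=\ell(g)\exp^*(\z_n)+(g-1)\eta,\qquad\eta\in\mathbf B_{\dR}^+\otimes_{\mQ_p}V^*.
\end{equation}

\subsection*{The representation $\Pi$ and the map $\fC$}
We recall the description of $\Pi$ and its dual from \cite[\S I.3 and Corollaire II.2.9]{C2}, with the twist and the pairing chosen as in \cite[\S\S3--4]{Z}. Put $\tD=(\tB\otimes_LV(1))^H$ and $\tD^+=(\tB^+\otimes_LV(1))^H$. Since $V$ is absolutely irreducible of dimension two,
$$\Pi=\tD/\tD^+$$
as a representation of $P$. The matrices $\mat p0$, $\mat a0$ for $a\in\mZ_p^\times$, and $u(b)$ act by $\varphi$, $\sigma_a$ and $[\eps^b]$. We therefore write $\omega$ for the operator $\sum_{a=0}^{p-1}u(a/p)$ on any representation of $P$.

For an \'etale $(\varphi,\Gamma)$-module $D$ over $\cOE$, let $D^\natural$ be the smallest compact $\psi$-stable $\cO_L[[T]]$-submodule that generates $D$. It is functorial in $D$. Let $D_0\subset\D(V^*)$ be the module attached to a stable lattice of $V^*$, and let $X=\varprojlim_\psi D_0^\natural$, a compact module. The pairing
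\begin{equation}\label{pair}
\{x,(y_m)_{m\geq0}\}=\lim_{m\to\infty}\Res\langle x,\varphi^{-m}y_m\rangle
\end{equation}
identifies $X[1/p]$ with the continuous dual $\Pi^*$, and $\{x,\cdot\}$ is continuous on $X$. The functionals fixed by $\mat p0$ are the constant sequences $(y)_m$ with $y\in\D(V^*)^{\psi=1}$, and $\fC$ sends such a sequence to $y$.

\section{Special values in terms of the \texorpdfstring{$p$}{p}-depleted form}

\noindent This section is a classical computation with modular symbols, in the language of \cite{E1} and \cite[\S2]{Z}.

The tame level $K^p\subset\GL_2(\widehat\mZ^p)$ consists of the matrices with bottom row $(0,1)$ modulo $N$. For $b\in\mQ$, the path $z\mapsto[z,1]$ from $i\infty$ to $b$ in the tower of modular curves gives a continuous functional $\{b-\infty\}$ on $\tH$. Let $g=\mat{p^r}b$ with $r\in\mZ$ and $b\in\mZ[1/p]$. This rational matrix has positive determinant and lies in $K^p$ away from $p$, so $[z,g_p]=[g^{-1}z,1]$. Hence
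\begin{equation}\label{path}
\{0-\infty\}\circ g=\{(-b/p^r)-\infty\}.
\end{equation}
In particular $\{0-\infty\}$ is fixed by $\mat p0$.

Let $\delta^\pm$ be the $\pm$-part of the Eichler--Shimura class of $f(z)(ze_1+e_2)^{k-2}dz$, divided by $\Omega_f^\pm$. It is an $F$-rational class with compact supports and coefficients in $\Sym^{k-2}$. Over $\mC$ it generates a copy of the smooth representation $\pi_p(f)$ of $\GL_2(\mQ_p)$, in which it corresponds to the new vector $f$. Let $v_{\mathrm{hw}}\in(\Sym^{k-2})^*$ be the linear form ``coefficient of $e_2^{k-2}$'', which is fixed by $P$. Under the equivariant embedding of classical cohomology into completed cohomology \cite[\S4.3]{E2}, the tensor $v_{\mathrm{hw}}\otimes\delta^\pm$ becomes a class $[f]^\pm\in\tH^{\pm,f}$. Both factors are fixed by $P(\mZ_p)$, so $[f]^\pm$ is too. By construction,
\begin{equation}\label{period}
\{b-\infty\}\big([f]^\pm\big)=\frac1{2\Omega_f^\pm}\Big(\int_{i\infty}^{b}f(z)\,dz\pm\int_{i\infty}^{-b}f(z)\,dz\Big)\in F.
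\end{equation}

For $b\in\mZ[1/p]$, put $\phi_b^\pm(m)=\frac12(e^{2\pi imb}\pm e^{-2\pi imb})$.

\begin{lemma}\label{symbol}
The class $w^\pm=(1-p^{-1}\omega)[f]^\pm$ is nonzero, fixed by $P(\mZ_p)$, and killed by $\omega$. For $b\in\mZ[1/p]$,
$$\{0-\infty\}\big(u(b)w^\pm\big)=\pm\frac{L_{(p)}(f,\phi_b^\pm,1)}{2\pi i\,\Omega_f^\pm}.$$
\end{lemma}

\begin{proof}
On $u(\mZ_p)$-invariant vectors, $p^{-1}\omega$ is the average over $u(p^{-1}\mZ_p)/u(\mZ_p)$. This is an idempotent commuting with $P(\mZ_p)$, so $w^\pm$ is fixed by $P(\mZ_p)$ and killed by $\omega$. For either sign in the argument of $f$,
$$f(z)-\frac1p\sum_{a=0}^{p-1}f(z\pm a/p)=f^{(p)}(z)=q+\cdots.$$
Thus $1-p^{-1}\omega$ does not kill the new vector of $\pi_p(f)$, and $w^\pm\neq0$. The same identity, with \eqref{path} and \eqref{period}, gives
$$\{0-\infty\}\big(u(b)w^\pm\big)=\frac1{2\Omega_f^\pm}\Big(\int_{i\infty}^{-b}f^{(p)}(z)\,dz\pm\int_{i\infty}^{b}f^{(p)}(z)\,dz\Big).$$
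By the Mellin transform, $2\pi i\int_{i\infty}^bf^{(p)}(z)\,dz$ is the value at $s=1$ of $\sum_{p\nmid m}e^{2\pi imb}a_mm^{-s}$. This gives the formula.
\end{proof}

\section{The vector \texorpdfstring{$v_f$}{v\_f} and its orbit}

\noindent Define the \emph{polar part}
$$\rho:\omega^{-1}\tB^+(1)\to C,\qquad\rho(x\e)=\theta(Tx)=(\zeta_p-1)\,\theta(\omega x).$$
Its kernel is $\tB^+(1)$. It is Galois equivariant because $\theta(g(T)/T)=\cycl(g)$. A vector of $\Pi$ killed by $\omega$ lifts to an element of $\omega^{-1}\tD^+$, so $\rho$ induces a $\Gamma$-equivariant injection
$$\rho:\Pi^{\omega=0}\hookrightarrow(C\otimes_LV)^H,\qquad\text{with}\quad\rho(u(b)v)=\eps(b)\rho(v).$$
(This is a single coefficient of Colmez's Kirillov model \cite[Chapter VI]{C2}.)

The weight $0$ occurs once in $V$. So $(C\otimes_LV)^{G_{\mQ_p}}$ is a line, and it has a basis $\overline f^*$ with $\langle\overline f^*,\theta(\overline f)\rangle=1$. By Lemma \ref{symbol}, $(\Phi_f^\pm)^{-1}(w^\pm)$ is a nonzero $\Gamma$-invariant vector of $\Pi^{\omega=0}$. Its polar part is therefore $\lambda^\pm\overline f^*$ for some $\lambda^\pm\in L^\times$. Local-global compatibility determines $\Phi_f^\pm$ only up to a scalar, and we choose the scalar so that $\lambda^\pm=1$.

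\begin{definition}\label{norm}
Let $v_f\in\Pi^{\omega=0}$ be the unique vector with $\rho(v_f)=\overline f^*$. The maps $\Phi_f^\pm$ are scaled so that $\Phi_f^\pm(v_f)=w^\pm$.
\end{definition}

In the supercuspidal case $f^{(p)}=f$, and this is the scaling for which the diagram of \cite[Proposition 3.7]{Z} commutes. See Remark \ref{conv} for other scalings.

The next result is Colmez's, and the proof adapts his argument in \cite[\S III.3]{C1}.

\begin{prop}\label{dense}
Let $v\in\Pi$ be nonzero. A continuous functional on $\Pi$ that vanishes on $Pv$ is zero.
\end{prop}

\begin{proof}
Let $M\subset X$ be the annihilator of $Pv$, a compact $\cO_L$-module. We must show that $M=0$. By \eqref{pair}, the transposes of $\varphi^{-1}$, $\varphi$, $\sigma_a^{-1}$ and $u(1)$ send $(y_m)$ to
$$(y_{m+1}),\qquad(\psi y_m),\qquad(\sigma_ay_m),\qquad\big((1+T)^{p^m}y_m\big).$$
These operations preserve $M$. So the image $M_0$ of $M$ under the $m$-th projection is independent of $m$, and it is a compact $\cO_L[[T]]$-submodule of $D_0$ stable under $\psi$ and $\Gamma$.

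Let $D_1=\cOE M_0$ and $D_1'=\cOE\varphi(D_1)$. The identity
$$y=\sum_{a=0}^{p-1}(1+T)^a\,\varphi\psi\big((1+T)^{-a}y\big),$$
applied to $y\in M_0$, shows that $D_1\subset D_1'$. The map $\varphi$ takes bases of $D_0$ to bases and fixes a uniformizer of the discrete valuation ring $\cOE$. Hence $D_1$ and $D_1'$ have the same elementary divisors in $D_0$. The surjection $D_0/D_1\to D_0/D_1'$ between isomorphic noetherian modules is then bijective. Thus $D_1=D_1'$ is an \'etale $(\varphi,\Gamma)$-submodule of $D_0$.

Suppose $M\neq0$. Then $D_1\neq0$, and since $V^*$ is irreducible, $D_1\supset p^sD_0$ for some $s$. By minimality, $M_0\supset D_1^\natural\supset p^sD_0^\natural$. So for each $y\in p^sX$ and each $m$, some element of $M$ has the same $m$-th coordinate as $y$, and hence the same earlier coordinates. As $M$ is closed, it contains $p^sX$. Then all of $\Pi^*$ kills $v$, a contradiction.
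\end{proof}

\section{An explicit reciprocity law}

\noindent We compute in the Galois module
$$Q=\tB(1)/\tB^{++}(1).$$
Teichm\"uller expansions show that $Q_0=\tA(1)/\tA^{++}(1)$ is torsion free and $p$-adically separated. We give $Q=Q_0[1/p]$ the topology defined by the submodules $p^sQ_0$.

\begin{lemma}\label{Q}\quad
\begin{enumerate}
\item $\tD^+\subset\tB^{++}\otimes_LV(1)$.
\item If $r\in\tB^{++}(1)$ and $x\in\tB$, then $r\varphi^{-m}(x)\to0$ in $Q$ as $m\to\infty$.
\item $\Res$ induces a continuous $\Gamma$-invariant linear form on $Q^H$.
\item $\rho$ induces an isomorphism $\omega^{-1}\tB^{++}(1)/\tB^{++}(1)\cong C$. Its inverse $\iota:C\hookrightarrow Q$ satisfies
$$\Res\iota(\alpha)=p^{-n}\Tr_{L_n/L}(\alpha)\qquad(\alpha\in L_n,\ n\geq1).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inertia subgroup $H'$ of $H$ is normal in $G_{\mQ_p}$ with abelian quotient. Since $V(1)$ is absolutely irreducible of dimension two, $V(1)^{H'}=0$. As $H'$ acts trivially on $\tB^+/\tB^{++}$, the image of $\tD^+$ in $(\tB^+/\tB^{++})\otimes_LV(1)$ is zero.

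\vskip0.3em
The other assertions do not involve $V$, and by linearity we may take $L=\mQ_p$.

\vskip0.3em
(2) We may assume that $r$ and $x$ are integral. Modulo $p^s$, the product is a finite sum of terms $p^{j+j'}[r_jx_{j'}^{1/p^m}]\e$, where $r_j\in\fm$ and $x_{j'}\in\tE$ do not depend on $m$. For large $m$, each $r_jx_{j'}^{1/p^m}$ lies in $\fm$.

\vskip0.3em
(3) Since $\Res$ is integral and kills $\tB^{++}(1)^H$, it suffices to show that $\tA^H\to(\tA/\tA^{++})^H$ is onto. By successive approximation, using that $Q_0$ is torsion free and separated, it suffices to show this for $\tE^H\to(\tE/\fm)^H$. We use Tate's trace argument \cite{T}. Represent an invariant class by an element $x$ of a finite Galois extension $E$ of $\tE^H$, and choose $d\in E$ of trace $1$. Then $d^{1/p^m}\in E$ also has trace $1$, so
$$\Tr\big(d^{1/p^m}x\big)-x=\sum_{\sigma\in\Gal(E/\tE^H)}\sigma(d)^{1/p^m}(\sigma x-x).$$
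Each $\sigma x-x$ lies in $\fm$, so the right side lies in $\fm$ for large $m$.

\vskip0.3em
(4) The map is onto because $\rho\big(\omega^{-1}\varphi^{-1}(T)\tB^+(1)\big)=(\zeta_p-1)^2C=C$. It is injective because $\omega$ acts on $\tB^+/\tB^{++}$ as the unit $p$. For $b\in p^{-n}\mZ$, let
$$x_b=[\eps^b]\omega^{-1}\e=\big([\eps^{b+1/p}]-[\eps^b]\big)T^{-1}\e,\qquad\text{so that}\quad\rho(x_b)=\eps(b+1/p)-\eps(b).$$
We have $p^{-n}\Tr_{L_n/L}\eps(b)=\mathbf 1_{\mZ_p}(b)-p^{-1}\mathbf 1_{p^{-1}\mZ_p}(b)$, and the last term is unchanged by $b\mapsto b+1/p$. With \eqref{res}, this gives
$$p^{-n}\Tr_{L_n/L}\rho(x_b)=\mathbf 1_{\mZ_p}(b+1/p)-\mathbf 1_{\mZ_p}(b)=\Res(x_b).$$
The element $x_{b+1/p}-x_b=\varphi^{-1}(T)x_b$ lies in $\omega^{-1}\tB^{++}(1)$. So the formula holds for its polar part $\alpha=(\zeta_p-1)^2\eps(b)$, and these elements span $L_n$.
\end{proof}

Following Cherbonnier and Colmez \cite{CC}, we now apply $\varphi^{-m}$ to the cocycle \eqref{Exp}. They need overconvergence in order to read the result in $\mathbf B_{\dR}^+$. We read it in $Q$, where no growth condition is required.

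\begin{theorem}\label{recip}
Let $n\geq2$, and let $v\in\Pi^{\omega=0}$ be fixed by $\Gamma_n$. For every $\z\in\HH^1_{\Iw}(\mQ_p,V^*)$,
$$\mu_\z(v)=\Tr_{L_n/L}\big\langle\rho(v),\theta(\exp^*\z_n)\big\rangle.$$
\end{theorem}

\begin{proof}
Keep the notation of \eqref{Exp} and \eqref{exp}, and let $x\in\tD$ lift $v$. Both $\omega x$ and $r=(\gamma-1)x$ lie in $\tD^+$, hence in $\tB^{++}\otimes_LV(1)$ by Lemma \ref{Q}(1). The element $\rho(v)$ is fixed by $G_n$. Put
$$\alpha=\langle\rho(v),\theta(\exp^*\z_n)\rangle\in C^{G_n}=L_n,\qquad\beta=\langle\rho(v),\theta(\eta)\rangle\in C.$$
Apply $\theta$ to \eqref{exp}, pair with $\rho(v)$, and apply $\iota$. This gives, in $Q$,
\begin{equation}\label{one}
\langle x,c(g)\rangle=\ell(g)\,\iota(\alpha)+(g-1)\iota(\beta)\qquad(g\in G_n).
\end{equation}
The values $c(g)\in V^*$ are fixed by $\varphi$. So applying $\varphi^{-m}$ to \eqref{Exp} gives, with $\xi_m=\varphi^{-m}\xi$,
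\begin{equation}\label{two}
c(h)=-(h-1)\xi_m\quad(h\in H),\qquad c(\gamma)=p^{-n}\ell(\gamma)\,\varphi^{-m}y-(\gamma-1)\xi_m.
\end{equation}

Consider $s_m=\langle x,\xi_m\rangle+\iota(\beta)\in Q$. An element $h\in H$ fixes $x$ and has $\ell(h)=0$. By \eqref{one} and \eqref{two},
$$(h-1)s_m=-\langle x,c(h)\rangle+\langle x,c(h)\rangle=0,$$
so $s_m\in Q^H$. The same two equations at $\gamma$ give
\begin{align*}
(\gamma-1)s_m&=\langle r,\gamma\xi_m\rangle+\langle x,(\gamma-1)\xi_m\rangle+(\gamma-1)\iota(\beta)\\
&=\langle r,\varphi^{-m}(\gamma\xi)\rangle+\ell(\gamma)\Big(p^{-n}\langle x,\varphi^{-m}y\rangle-\iota(\alpha)\Big).
\end{align*}
The term $\langle r,\varphi^{-m}(\gamma\xi)\rangle$ lies in $Q^H$, because $(\gamma-1)s_m$ and the rest of the last line do. It tends to $0$ by Lemma \ref{Q}(2). Now apply $\Res$, which is continuous and kills $(\gamma-1)s_m$ by Lemma \ref{Q}(3). Since $\ell(\gamma)\neq0$, we obtain
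$$\lim_{m\to\infty}\Res\langle x,\varphi^{-m}y\rangle=p^n\Res\iota(\alpha).$$
The left side is $\mu_\z(v)$ by \eqref{pair}. The right side is $\Tr_{L_n/L}(\alpha)$ by Lemma \ref{Q}(4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The vector $v=u(a/p^n)v_f$ is killed by $\omega$. It is fixed by $\Gamma_n$, because $v_f$ is fixed by $P(\mZ_p)$. Its polar part is $\zeta_{p^n}^a\overline f^*$, so $\langle\rho(v),\theta(\exp^*\z_n)\rangle=\zeta_{p^n}^ac_n(\z)$. Now apply Theorem \ref{recip}.
\end{proof}

\section{Comparison with Kato's class}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b\in\mZ[1/p]$, choose $n\geq2$ with $p^nb\in\mZ$, and put $c_n=c_n(\z_{\Kato}(f))$. For a fixed sign, both sides of \eqref{kato} are linear in $\phi$. So \eqref{kato} holds for every function $\phi$ of that parity, and in particular for $\phi_b^\pm$. Using Theorem \ref{local}, then \eqref{kato}, then Lemma \ref{symbol}, we obtain the following equalities in $F$:
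\begin{align*}
\mu_{\z_{\Kato}(f)}\big(u(b)v_f\big)&=\sum_{a\in(\mZ/p^n)^\times}e^{2\pi iab}\,\sigma_a(c_n)\\
&=\frac{L_{(p)}(f,\phi_b^+,1)}{2\pi i\,\Omega_f^+}+\frac{L_{(p)}(f,\phi_b^-,1)}{2\pi i\,\Omega_f^-}
=(\cM_f^+-\cM_f^-)\big(u(b)v_f\big).
\end{align*}
Thus $\mu=\mu_{\z_{\Kato}(f)}-\mu_{\z_M(f)}$ kills $u(b)v_f$ for every $b\in\mZ[1/p]$. The functional $\mu$ is fixed by $\mat p0$, the vector $v_f$ is fixed by $P(\mZ_p)$, and
$$P=\mat{p^{\mZ}}0\cdot u(\mZ[1/p])\cdot P(\mZ_p).$$
So $\mu$ vanishes on $Pv_f$, and $\mu=0$ by Proposition \ref{dense}. Since $\z\mapsto\mu_\z$ is injective, $\z_M(f)=\z_{\Kato}(f)$.
\end{proof}

\begin{remark}\label{conv}
We record how the statement depends on conventions. For an arbitrary scaling of $\Phi_f^\pm$, the proof gives
$$\z_{\Kato}(f)=\lambda^+\z_M^+(f)-\lambda^-\z_M^-(f),$$
with $\lambda^\pm$ as in Section 3. The classes $\z_M^\pm(f)$ are linearly independent, by Lemma \ref{symbol} and the nonvanishing of twisted $L$-values \cite[Theorem 13.5]{K2}. So Definition \ref{norm} is the only scaling for which Theorem \ref{main} can hold. In the crystalline case, \cite[\S6]{Z} expresses the scaling through a Frobenius eigenbasis with $e_\alpha+e_\beta=\overline f$. The pairing of \cite{C2} differs from that of \cite[\S4]{Z}, used here, by $\sigma_{-1}$. Using it would replace $\z_M^\pm(f)$ by $\pm\z_M^\pm(f)$.
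\end{remark}

\begin{remark}
The type of $\pi_p(f)$ played no role. The proof therefore includes the special representations and the ramified principal series for which $V$ is absolutely irreducible. Moreover, Kato's theorem computes the dual exponentials of $\z_{\Kato}(f)$ at all the twists $0\leq j\leq k-2$. The corresponding formulas for $\z_M(f)$, which form \cite[Theorem 0.2]{Z}, now follow from Theorem \ref{main}.
\end{remark}

\end{document}
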